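# Rank Functions on String Algebras and Geodesic Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Sylvester rank functions on a finite dimensional string algebra over an arbitrary field. We also determine all rank functions on the derived category of a gentle algebra of finite global dimension over an algebraically closed field. In both cases a rank function is uniquely the sum of a current and a weighted family of band objects. In the derived case the current is a geodesic current on a surface, and it assigns ranks to arcs by intersection number. Consequently, every such rank function is a limit of rescaled rank functions of finite dimensional objects.

Table of contents:

§1. Introduction

§2. Additive Functions and Band Objects

§3. Modules over a String Algebra

§4. The Derived Category of a Gentle Algebra

§5. A Reduction Proposition

§6. Proofs of the Theorems and the Corollary

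§7. Proof of the Result in Section 2 and Some Questions

References

## §1. Introduction

Let $\Lambda$ be a finite dimensional algebra over a field $k$, and let $\operatorname{mod}\Lambda$ be its category of finite dimensional left modules. A *rank function* on $\operatorname{mod}\Lambda$ assigns a real number $\rho(X)\ge 0$ to each isomorphism class, is additive on direct sums, and satisfies
$$\rho(Y)\le \rho(X)+\rho(Z) \tag{1}$$
for each exact sequence $X\to Y\to Z\to 0$. Those with $\rho(\Lambda)=1$ are the *Sylvester rank functions* of Malcolmson and Schofield ([Ma], [Sc]). The rank of a matrix $A:\Lambda^n\to\Lambda^m$ is then $m-\rho(\operatorname{coker}A)$. Each module $N$ gives a rank function $\rho_N(X)=\dim_k\operatorname{Hom}(X,N)$. We give the cone of rank functions the topology of pointwise convergence.

Two basic problems are to describe this cone, and to decide whether the multiples of the $\rho_N$ are dense in it. The second asks whether an abstract rank obeys every linear inequality which holds for ranks in finite dimensional representations. We solve both problems for string algebras, and their analogues for derived categories of gentle algebras of finite global dimension.

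Recall that $\Lambda=kQ/I$ is a *string algebra* if the following hold. The quiver $Q$ is finite, and $I$ is an admissible ideal generated by paths. At most two arrows start, and at most two end, at each vertex. Each arrow $\alpha$ admits at most one arrow $\beta$ with $\beta\alpha\notin I$ and at most one arrow $\gamma$ with $\alpha\gamma\notin I$.

A *string* is a quiver $G$, shaped like a point, a segment, a ray or a line, together with a map of quivers $G\to Q$ such that

(i) distinct arrows with a common source, or with a common target, have distinct images;

(ii) no directed path of $G$ maps into $I$.

A *band* is a quiver shaped like a circle, with a map satisfying (i) and (ii), which does not properly cover another one. Each finite string $G$ gives a module $M(G)$ with its vertices as a basis. Each band gives a family of *band modules* (see §2).

Let $\Omega$ be the set of isomorphism classes of strings with a base vertex. Two points are close if large balls about their base vertices are isomorphic over $Q$. This makes $\Omega$ compact, metrizable and totally disconnected. Moving the base vertex along an arrow labelled $\alpha$ is a homeomorphism $T_\alpha$ from a clopen set $D_\alpha$ onto another clopen set. A *current* is a finite Borel measure on $\Omega$ preserved by all the $T_\alpha$. For example, a finite string gives the current $\nu_G=\sum_{y\in G}\delta_{(G,y)}$. Throughout, convergence of currents means convergence on each compact open set.

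**Theorem 1.** *Let $\Lambda$ be a string algebra over any field. There is a unique continuous linear map $\mu\mapsto\rho_\mu$ from currents to rank functions which sends $\nu_G$ to $\rho_{M(G)}$ for each finite string $G$. The rank functions on $\operatorname{mod}\Lambda$ are exactly the sums*
$$\rho=\rho_\mu+\sum_B c_B\,\rho_B,\qquad c_B\ge0,\qquad \sum_B c_B\,\rho_B(\Lambda)<\infty, \tag{2}$$
*where $B$ runs over the isomorphism classes of band modules. The current $\mu$ and the numbers $c_B$ are determined by $\rho$.*

Integer valued rank functions were classified by Crawley-Boevey [CB] in terms of endofinite modules. Real valued ones are harder to describe. Jaikin-Zapirain and López-Álvarez [JL] found all of them for several classes of rings, including Dedekind domains. To our knowledge, no complete description was available for a string algebra with infinitely many bands.

The closest earlier work is that of Elek [El]. Over a finite field, he studied limits of finite dimensional modules, related them for string algebras to local statistics of strings, and proved that string algebras are of amenable representation type. The use of pointed strings to describe such limits is his. The main new point of Theorem 1 is that a current can be extracted from the axiom (1) alone, with no approximating modules given.

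Rank functions on a triangulated category were introduced by Chuang and Lazarev [CL]. They are the non-negative functions on isomorphism classes which are additive, are invariant under the shift, and satisfy (1) for each distinguished triangle $X\to Y\to Z\to X[1]$. The integral ones are studied in [CGMZ].

Suppose now that $k$ is algebraically closed and that $\Lambda$ is a connected gentle algebra of finite global dimension. Each object $N$ of $D^b(\Lambda)$ gives a rank function
$$\rho_N(X)=\sum_j\dim_k\operatorname{Hom}(X,N[j]).$$
The category $D^b(\Lambda)$ is a partially wrapped Fukaya category of a compact oriented surface $S$, with finitely many marked points meeting every boundary component ([HKK], [LP], [OPS]). Up to shift, its indecomposable objects are the *band complexes* and the *string complexes* $X_a$. Here $a$ is a non-trivial homotopy class of unoriented arcs between marked points, possibly with self-intersections.

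The marked points of the universal cover lie on the boundary circle of its compactification. A *gap* is either a boundary segment between consecutive marked points or an ideal point of this circle. For marked points $p\ne q$, let $I(p,q)$ be the set of gaps met in going from $p$ to $q$ in the positive direction. These *intervals* form a basis of clopen sets for a compact topology on the set of gaps.

Let $\mathcal G$ be the space of unordered pairs of distinct gaps. Following Bonahon [Bo], we call a $\pi_1(S)$-invariant Radon measure on $\mathcal G$ a *geodesic current*. If an arc $a$ has a lift with ends $p,q$, put
$$i(a,\mu)=\mu\big(I(p,q)\times I(q,p)\big).$$
Sliding both ends of an arc $b$ into the adjacent boundary segments, in a direction fixed in §4, gives an orbit in $\mathcal G$. Its counting measure is a geodesic current $\nu_b$.

**Theorem 2.** *Let $\Lambda$ be a connected gentle algebra of finite global dimension over an algebraically closed field.*

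*(a) There is a unique continuous linear map $\mu\mapsto\rho_\mu$ from geodesic currents to rank functions on $D^b(\Lambda)$ which sends $\nu_b$ to $\rho_{X_b}$ for each arc $b$. It satisfies $\rho_\mu(X_a)=i(a,\mu)$.*

*(b) The rank functions on $D^b(\Lambda)$ are exactly the sums (2), where $B$ runs over the band complexes up to isomorphism and shift. The current $\mu$ and the numbers $c_B$ are determined by $\rho$.*

*(c) Regard a real function $d$ on arcs as a function on pairs of marked points of the universal cover, with $d(p,p)=0$. Then $d$ extends to a rank function if and only if*
$$d(p,r)+d(q,s)\ge d(q,r)+d(s,p) \tag{3}$$
*whenever $I(p,q)$ and $I(r,s)$ are disjoint. The cases $q=r$ and $s=p$ are included.*

**Corollary.** *In the situation of either theorem, the following hold.*

*(a) Every rank function with $\rho(\Lambda)=1$ is the limit of a sequence $\rho_{N_j}/\rho_{N_j}(\Lambda)$.*

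*(b) The extremal rays of the cone of rank functions are spanned by the $\rho_B$ and by the $\rho_\mu$ with $\mu$ ergodic.*

*Moreover, a string algebra with infinitely many bands has an extremal rank function which is not proportional to an integer valued one.*

In §2 we recall the facts we use and state a proposition on band objects. In §3 and §4 we attach a current to an arbitrary rank function. In §5 we show that this is a bijection once the bands have been removed. The theorems and the corollary are proved in §6, and the proposition of §2 is proved in §7.

## §2. Additive Functions and Band Objects

Write $\mathcal C$ for $\operatorname{mod}\Lambda$ in the situation of Theorem 1, and for $D^b(\Lambda)$ in that of Theorem 2. Every module is a quotient of a free module. Every complex is built from shifted summands of $\Lambda$ by finitely many cones. Hence each object $X$ has a constant $C_X$ such that
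$$\rho(X)\le C_X\,\rho(\Lambda) \tag{4}$$
for all rank functions. In particular, the rank functions with $\rho(\Lambda)\le R$ form a compact set. Also, every series as in (2) converges to a rank function.

### 2.1. The functor category

Let $\mathcal A$ be the category of finitely presented covariant $k$-linear functors from $\mathcal C$ to vector spaces. It is abelian, with kernels and cokernels computed pointwise. Write $(X,-)$ for $\operatorname{Hom}(X,-)$.

A rank function extends uniquely to a non-negative function on $\mathcal A$ which is additive on short exact sequences, is shift invariant in the derived case, and takes the value $\rho(X)$ on $(X,-)$. Conversely, each such function restricts to a rank function.

In the module case, each $F\in\mathcal A$ has a projective resolution
$$0\to(Z,-)\to(Y,-)\to(X,-)\to F\to0$$
with $X\to Y\to Z\to0$ exact. Thus $K_0(\mathcal A)$ is the split Grothendieck group of $\mathcal C$, and $\rho(F)=\rho(X)-\rho(Y)+\rho(Z)$. The non-negativity of this number is (1).

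In the derived case the correspondence is proved in [CGMZ]. If $F$ is the cokernel of $(Y,-)\to(X,-)$ and $Z$ is the cone of $X\to Y$, then $\rho(F)=\frac12(\rho(X)-\rho(Y)+\rho(Z))$.

In both cases $\rho(F)$ is linear and continuous in $\rho$. The number $\rho_N(F)$ equals $\dim F(N)$ in the module case and $\sum_j\dim F(N[j])$ in the derived case.

Suppose that $B$ is indecomposable and $B\to E$ is left almost split. The cokernel $S_B$ of $(E,-)\to(B,-)$ is the quotient of $(B,-)$ by its unique maximal subfunctor. It vanishes on all indecomposables other than $B$. Put
$$c_B(\rho)=\rho(S_B)/\dim S_B(B).$$
Then $c_B(\rho_N)$ is the multiplicity of $B$ as a summand of $N$, counted up to shift in the derived case.

### 2.2. Strings and bands

Let $G$ be a finite string or a band, and let $V$ be a finite dimensional representation of $G$ in which all arrows are invertible. Its push-forward to $Q$ is a module $M(G,V)=\bigoplus_yV_y$. The *string modules* are the $M(G)=M(G,k)$ with $G$ a finite string. The *band modules* are the $M(G,V)$ with $G$ a band and with monodromy $k[T]/(f^n)$, where $f\ne T$ is monic irreducible and $n\ge1$.

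String and band complexes are formed in the same way. One starts from a diagram of indecomposable projective modules, shaped like a segment or a circle, in which neighbours are joined by a map raising the degree by one. Every finite segment of the universal cover of a band diagram is a string diagram.

We use the following two facts. They are due to Butler and Ringel [BR] for modules, and to Bekkert and Merklen [BM] and Bobiński [Bb] for complexes.

(F1) Each indecomposable object of $\mathcal C$ is either a string object or a band object, and not both. The summands of $\Lambda$ which are indecomposable are string objects.

(F2) Fix a band and a polynomial $f$. Let $B_n$ be the band object with monodromy $k[T]/(f^n)$, and put $B_0=0$. For $n\ge1$ there is an almost split sequence, or triangle, $B_n\to B_{n-1}\oplus B_{n+1}\to B_n$.

We call $(B_n)$ a *tube*. By (F2), the number
$$\Delta_n(\rho)=2\rho(B_n)-\rho(B_{n-1})-\rho(B_{n+1})$$
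is $c_{B_n}(\rho)$ times a positive constant which does not depend on $\rho$.

**Proposition 2.1.** *(a) For every rank function $\rho$, the series $\sum_Bc_B(\rho)\rho_B$ over the band objects converges. The difference $\rho_0=\rho-\sum_Bc_B(\rho)\rho_B$ is a rank function, and $c_B(\rho_0)=0$ for every band object $B$.*

*(b) For every tube $(B_n)$ there are string objects $W_n$ such that, for every rank function $\rho$,*
$$\rho(B_n)=n\lim_{m\to\infty}\frac{\rho(W_m)}{m}+\sum_{m\ge1}\min(n,m)\,\Delta_m(\rho). \tag{5}$$
*In particular, $\rho$ is determined by its values on string objects and by the numbers $c_B(\rho)$.*

The proof is in §7.

## §3. Modules over a String Algebra

In this section $\mathcal C=\operatorname{mod}\Lambda$.

**Proposition 3.1.** *There is a continuous linear map $\rho\mapsto\nu(\rho)$ from rank functions to currents with the following properties.*

*(a) $\nu(\rho_{M(G)})=\nu_G$ for each finite string $G$.*

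*(b) For each string module $X$ there are finitely many clopen sets $U_j$ such that $\rho(X)=\sum_j\nu(\rho)(U_j)$ for all $\rho$.*

*(c) Every current is the limit of a sequence of finite non-negative rational combinations of the $\nu_G$.*

We first realize clopen sets by functors. The subfunctors below are of the kind used in the functorial filtrations of Gelfand and Ponomarev [GP] and Ringel [Ri].

For a finite pointed string $(w,x)$, the *cylinder* $[w,x]\subset\Omega$ consists of the pointed strings which receive a pointed map from $(w,x)$ over $Q$. By (i), such a map is unique and injective. Cylinders separate the points of $\Omega$, and a non-empty intersection of two cylinders is a cylinder. The cylinders of the one point strings form a partition $\{\Omega_v\}$ of $\Omega$, indexed by the vertices of $Q$. Hence the cylinders generate the Boolean algebra of clopen sets, and their indicator functions span the locally constant functions.

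Let $N=M(G,V)$. A vertex $y$ of $G$ gives a point $\omega(y)\in\Omega$, namely the universal cover of $G$ based at a lift of $y$. For $U\subset\Omega$ put
$$N_U=\bigoplus_{\omega(y)\in U}V_y,\qquad \nu_N(U)=\dim N_U .$$
Then $\nu_N$ is a current, and $\nu_{M(G)}=\nu_G$.

Call a finitely presented subfunctor $\varphi$ of the forgetful functor $(\Lambda,-)$ a *coordinate functor with support $U$* if $U$ is clopen and $\varphi(N)=N_U$ for every string or band module $N=M(G,V)$.

**Lemma 3.1.** *(a) The functors $0$ and $N\mapsto e_vN$ are coordinate functors. Coordinate functors are closed under sums, intersections, and images and preimages under the arrows of $Q$.*

*(b) For each clopen set $U$ there is $F_U\in\mathcal A$ with $\dim F_U(N)=\nu_N(U)$ for every string or band module $N$.*

Proof. (a) The first two functors have supports $\emptyset$ and $\Omega_v$. All four operations preserve finite presentation, since $\mathcal A$ is abelian. Sums and intersections correspond to unions and intersections of supports.

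An arrow $\alpha$ maps $V_y$ isomorphically onto $V_{y'}$ if $G$ has an arrow $y\to y'$ labelled $\alpha$, and kills $V_y$ otherwise. By (i), distinct vertices $y$ give distinct vertices $y'$. Therefore
$$\alpha N_U=N_{T_\alpha(U\cap D_\alpha)},\qquad \alpha^{-1}N_U=N_{T_\alpha^{-1}(U)\,\cup\,(\Omega\setminus D_\alpha)} . \tag{6}$$

(b) The supports form a lattice of sets containing $\emptyset$ and $\Omega$. Let $\mathcal B$ be the Boolean algebra which it generates. Taking $U=\emptyset$ in (6) shows that $D_\alpha\in\mathcal B$.

The operations $U\mapsto T_\alpha(U\cap D_\alpha)$ and $U\mapsto T_\alpha^{-1}(U)$ commute with unions and differences. By (6) they send supports into $\mathcal B$, so they preserve $\mathcal B$. A cylinder based at an end of its string is obtained from some $\Omega_v$ by these operations. Every cylinder is an intersection of two such cylinders. Thus $\mathcal B$ contains every clopen set.

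It follows that $U$ is a finite disjoint union of sets $U_j\setminus U_j'$, where $U_j$ and $U'_j$ are the supports of coordinate functors $\varphi_j$ and $\varphi'_j$. Take $F_U=\bigoplus_j\varphi_j/(\varphi_j\cap\varphi_j')$. $\square$

Proof of Proposition 3.1. Auslander's theorem ([Au], [Bz]) says that modules $X$ and $Y$ are isomorphic if $\dim\operatorname{Hom}(X,N)=\dim\operatorname{Hom}(Y,N)$ for all $N$. By §2.1 and (F1), an element of $K_0(\mathcal A)$ is therefore determined by its dimensions on string and band modules.

So the class $[F_U]$ depends only on $U$. Since each $\nu_N$ is a current, we have $[F_{U\sqcup U'}]=[F_U]+[F_{U'}]$, and $[F_{T_\alpha U}]=[F_U]$ for $U\subset D_\alpha$. Define
$$\nu(\rho)(U)=\rho(F_U).$$
This is a non-negative, finitely additive, invariant function on clopen sets. By compactness of $\Omega$, it extends uniquely to a current. It is linear and continuous in $\rho$, and (a) holds by construction. If $\varphi$ is a coordinate functor with support $U$, then $[\varphi]=[F_U]$, so $\rho(\varphi)=\nu(\rho)(U)$.

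To prove (b), let $X=M(w)$, where $w$ has consecutive vertices $x_0,\dots,x_m$. Suppose $x_j$ lies over the vertex $v$ of $Q$. Let $K_j(N)$ consist of the elements of $e_vN$ killed by every arrow of $Q$ which does not label an arrow leaving $x_j$. A homomorphism $X\to N$ is a tuple $n_j\in K_j(N)$ with $\alpha n_j=n_l$ for each arrow $x_j\to x_l$ labelled $\alpha$.

Put $R_m=K_m$. For $j<m$, with $\alpha$ the label of the arrow between $x_j$ and $x_{j+1}$, put
$$R_j=\begin{cases}K_j\cap\alpha^{-1}R_{j+1}&\text{if } x_j\to x_{j+1},\\ K_j\cap\alpha R_{j+1}&\text{if } x_j\leftarrow x_{j+1}.\end{cases}$$
Then $R_j(N)$ is the set of $n_j$ which extend to a solution $(n_j,\dots,n_m)$ of the conditions involving only $x_j,\dots,x_m$. Each $R_j$ is a coordinate functor by Lemma 3.1(a).

Let $H_j\subset(X,-)$ be defined by $n_0=\dots=n_{j-1}=0$. It is the kernel of a map in $\mathcal A$. We have $H_0=(X,-)$ and $H_{m+1}=0$. Evaluation at $x_j$ identifies $H_j/H_{j+1}$ with

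- $R_0$, if $j=0$;
- $0$, if $x_{j-1}\to x_j$;
- $R_j\cap\alpha^{-1}0$, if $x_{j-1}\leftarrow x_j$ with label $\alpha$.

These are coordinate functors. Let $U_j$ be their supports. Then (b) follows from the additivity of $\rho$.

To prove (c), take a current $\mu$ and $0<\varepsilon<1$. Delete each arrow of a pointed string independently with probability $\varepsilon$, and keep the component of the base vertex. This component is almost surely finite. Let $\mu_\varepsilon$ be the resulting measure. Explicitly,
$$\mu_\varepsilon(\{(w,x)\})=(1-\varepsilon)^{|w|}\int_{[w,x]}\varepsilon^{\,t}\,d\mu . \tag{7}$$
Here $|w|$ is the number of arrows of $w$, and $t\in\{0,1,2\}$ counts the arrows of the ambient string which touch the image of $w$ without lying in it.

By invariance of $\mu$, the right side of (7) does not depend on $x$. Thus $\mu_\varepsilon$ is a countable non-negative combination of the $\nu_w$. Also
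$$\mu_\varepsilon([w,x])=(1-\varepsilon)^{|w|}\mu([w,x]),$$
so $\mu_\varepsilon\to\mu$ as $\varepsilon\to0$. Now truncate the sums and approximate the coefficients by rationals. There are only countably many cylinders, so a diagonal sequence gives (c). $\square$

## §4. The Derived Category of a Gentle Algebra

In this section $\mathcal C=D^b(\Lambda)$. For distinct marked points $p,q$ of the universal cover, let $X_{pq}$ be the string complex, defined up to shift, of the arc which they determine. We use three properties of the surface model of Opper, Plamondon and Schroll [OPS]. The last two rest on the computations of morphisms and cones in [ALP] and [CPS].

(G1) There is a finite system of arcs with disjoint interiors which cuts $S$ into polygons, each having exactly one boundary segment of $S$ among its sides.

(G2) The space $\bigoplus_j\operatorname{Hom}(X_{pq},X_b[j])$ has a basis indexed by the lifts of $b$ of three kinds: those which cross $pq$ in the interior, those which share one end with $pq$ and follow it in the angular order at that end, and the lift equal to $pq$, if there is one. The angular order is given by one fixed orientation of $S$.

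(G3) The cone of the morphism given by a crossing, or by a common end, is obtained by resolving it. Thus, up to shifts of the summands, three distinct points $p,q,r$ give a triangle whose terms are $X_{pq},X_{qr},X_{pr}$ in some order. Four distinct points $p,q,r,s$ in cyclic order give a triangle whose terms are $X_{pr}$, $X_{qs}$ and $X_{qr}\oplus X_{sp}$ in some order.

Slide the ends of all lifts of $b$ into the adjacent boundary segments. For one of the two directions of sliding, the lifts which then cross $pq$ are exactly those listed in (G2). We use this direction to define $\nu_b$. Then (G2) reads
$$\rho_{X_b}(X_a)=i(a,\nu_b). \tag{8}$$
Every orbit of pairs of distinct boundary segments comes from an arc $b$ in this way.

For a disc, the next lemma is the description of circular decomposable metrics in [CF]. For functions on closed curves, a characterization of intersection numbers with currents is given by Martínez-Granado and Thurston [MT].

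**Lemma 4.1.** *A function $d$ on arcs satisfies (3) if and only if $d=i(\cdot,\mu)$ for a geodesic current $\mu$. This current is unique, and it depends linearly and continuously on $d$.*

Proof. Call a product of two disjoint intervals a *box*. If $d=i(\cdot,\mu)$, then comparing indicator functions gives
$$\mu\big(I(p,q)\times I(r,s)\big)=\tfrac12\big(d(p,r)+d(q,s)-d(q,r)-d(s,p)\big) \tag{9}$$
for every box. This proves (3).

Conversely, suppose (3) holds, and define $\mu$ on boxes by (9). The right side is non-negative and symmetric in the two intervals. It telescopes when either interval is subdivided.

Every compact open subset of $\mathcal G$ is a finite union of boxes. Any finite family of boxes is refined by the grid which their end points determine. So $\mu$ is a well defined, finitely additive function on compact open sets, and it extends uniquely to a Radon measure. This measure is invariant because $d$ is. Putting $r=q$ and $s=p$ in (9) gives $i(\cdot,\mu)=d$.

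Uniqueness, linearity and continuity follow from (9). $\square$

**Proposition 4.1.** *There is a continuous linear map $\rho\mapsto\nu(\rho)$ from rank functions to geodesic currents with the following properties.*

*(a) $\nu(\rho_{X_b})=\nu_b$ for each arc $b$.*

*(b) $\rho(X_a)=i(a,\nu(\rho))$ for each arc $a$.*

*(c) Every geodesic current is the limit of a sequence of finite non-negative rational combinations of the $\nu_b$.*

Proof. By rotation and shift invariance, the rank of each term of a triangle is at most the sum of the ranks of the other two. So (G3) shows that $d(p,q)=\rho(X_{pq})$ satisfies (3) when three or four of the points are distinct. When $q=r$ and $s=p$, the inequality says only that $d\ge0$. Let $\nu(\rho)$ be the current given by Lemma 4.1. Then (b) holds, and (a) follows from (8) and uniqueness.

For (c), lift the polygons of (G1) to the universal cover and take the dual tree. It is locally finite. Its vertices correspond to the boundary segments, and its ends correspond to the ideal points. Thus $\mathcal G$ is the set of unoriented reduced paths in the tree, finite or infinite, with at least one edge.

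For such a path $w$ which is finite, let $[w]$ be the set of paths containing it. If $w$ is the single edge dual to $pq$, then $[w]=I(p,q)\times I(q,p)$. So all the sets $[w]$ are compact and open. They cover $\mathcal G$, separate its points, and are closed under non-empty intersection. Hence their indicator functions span the compactly supported locally constant functions.

Given $\mu$, delete each edge of each path independently with probability $\varepsilon$, and keep all the pieces which contain an edge. As in (7), this gives a measure $\mu_\varepsilon$ on finite paths, with
$$\mu_\varepsilon(\{w\})=(1-\varepsilon)^{|w|}\int_{[w]}\varepsilon^{\,t}\,d\mu,\qquad \mu_\varepsilon([w])=(1-\varepsilon)^{|w|}\mu([w]).$$
The first formula shows that $\mu_\varepsilon$ is invariant, so it is a countable non-negative combination of the $\nu_b$. The second shows that $\mu_\varepsilon\to\mu$. We conclude as in Proposition 3.1(c). $\square$

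## §5. A Reduction Proposition

We now treat both cases together. The word *current* has the meaning appropriate to $\mathcal C$. Call a rank function *band free* if $c_B(\rho)=0$ for every band object $B$. The band free rank functions form a closed convex cone. It contains $\rho_N$ for every string object $N$.

**Proposition 5.1.** *The map $\nu$ restricts to a linear homeomorphism from the band free rank functions onto the currents.*

Proof. By part (b) of Proposition 3.1 or 4.1, the value of $\rho$ on each string object is a continuous function of $\nu(\rho)$. By Proposition 2.1(b), these values determine a band free $\rho$. So the restriction is injective.

Suppose that $\rho_j$ is a sequence of band free rank functions and that $\nu(\rho_j)$ converges to a current $\mu$. Since $\Lambda$ is a sum of string objects, the numbers $\rho_j(\Lambda)$ are bounded. By (4), the sequence lies in a compact set.

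Any cluster point $\rho$ is band free and has $\nu(\rho)=\mu$. By injectivity there is only one cluster point, so the sequence converges to it.

By parts (a) and (c) of Proposition 3.1 or 4.1, every current is the limit of such a sequence $\nu(\rho_j)$. This proves surjectivity. The space of currents is metrizable, so the same argument proves that the inverse is continuous. $\square$

## §6. Proofs of the Theorems and the Corollary

Define $\rho_\mu$ to be the band free rank function with $\nu(\rho_\mu)=\mu$. By Proposition 5.1 it is linear and continuous in $\mu$. It has the required values on the currents $\nu_G$, or $\nu_b$. These values determine the map, because their non-negative combinations are dense. In the derived case, $\rho_\mu(X_a)=i(a,\mu)$ by Proposition 4.1(b).

Every sum (2) is a rank function, by (4). Conversely, let $\rho$ be a rank function. Proposition 2.1(a) gives $\rho=\rho_0+\sum_Bc_B(\rho)\rho_B$ with $\rho_0$ band free. Then $\rho_0=\rho_\mu$ for $\mu=\nu(\rho_0)$, so $\rho$ has the form (2).

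For uniqueness, evaluate (2) on $S_B$. This gives $c_B=c_B(\rho)$. Hence $\rho_\mu$ is determined, and so is $\mu=\nu(\rho_\mu)$. This proves Theorem 1 and parts (a) and (b) of Theorem 2.

For part (c), the restriction of a rank function to arcs satisfies (3), by Proposition 4.1(b) and Lemma 4.1. Conversely, a function satisfying (3) is of the form $i(\cdot,\mu)$, and $\rho_\mu$ extends it. $\square$

We turn to the corollary. Write $\rho$ in the form (2). The proof of Proposition 5.1 expresses $\rho_\mu$ as the limit of a sequence of finite non-negative rational combinations of the $\rho_N$. Only countably many $c_B$ are non-zero, so by (4) the same holds for $\sum_Bc_B\rho_B$.

Since $\rho_N+\rho_{N'}=\rho_{N\oplus N'}$, each such combination is a multiple of a single $\rho_N$. Thus $\rho=\lim t_j\rho_{N_j}$. Evaluating at $\Lambda$ gives $t_j\rho_{N_j}(\Lambda)\to1$, which proves (a).

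By the uniqueness in (2), the cone of rank functions is the product of the cone of currents and the cone of weights $(c_B)$. The extremal rays of the first factor are spanned by the ergodic currents. Those of the second are spanned by single band objects. This proves (b).

Finally, suppose that the string algebra $\Lambda$ has infinitely many bands. The two-sided infinite strings, with a base vertex and a direction, form a subshift of finite type on the arrows and their inverses. It has infinitely many periodic orbits. So some irreducible component is not a single cycle, and it carries an ergodic Markov measure without atoms.

Forgetting the direction is a map to $\Omega$ which is at most two-to-one. It pushes this measure to an ergodic current $\mu$ without atoms. By (b), $\rho_\mu$ is extremal.

On the other hand, if $\rho\neq0$ is integer valued, then $\nu(\rho)(U)=\rho(F_U)$ is an integer for every clopen set $U$. A nested sequence of clopen sets of positive measure shrinking to a point then gives an atom. So $\rho_\mu$ is not proportional to an integer valued rank function. $\square$

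*Remark 6.1.* Take $\Lambda=k[x,y]/(xy,x^3,y^3)$. Its two-sided infinite strings are the sequences in $x$ and $y^{-1}$ with no three equal consecutive letters. For each irrational $\theta\in(1/3,2/3)$, the Sturmian shift in which $x$ has frequency $\theta$ gives an ergodic current. In the corresponding extremal Sylvester rank function, $x$ has rank $\theta$ and $y$ has rank $1-\theta$.

*Remark 6.2.* Theorem 1 extends to special biserial algebras, such as Brauer graph algebras and the group algebras of dihedral 2-groups in characteristic two.

Let $P_1,\dots,P_r$ be the indecomposable projective-injective modules which are not uniserial, and let $J$ be the sum of their socles. Then $\Lambda/J$ is a string algebra, and $J$ kills every indecomposable module other than the $P_l$ ([BR], [WW]). The map $P_l\to P_l/JP_l$ is left almost split.

The proof of Proposition 2.1(a) applies without change to the $P_l$. It gives $\rho=\rho'+\sum_lc_{P_l}(\rho)\rho_{P_l}$, where $\rho'$ is a rank function with $\rho'(P_l)=\rho'(P_l/JP_l)$. So $\rho'(X)=\rho'(X/JX)$ for all $X$, and $\rho'$ comes from a rank function on $\operatorname{mod}\Lambda/J$. Hence (2) holds with $r$ additional terms, and part (a) of the corollary holds as stated.

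## §7. Proof of the Result in Section 2 and Some Questions

### 7.1. The proof

Proof of Proposition 2.1. (a) Take finitely many band objects $B^1,\dots,B^r$ which are pairwise non-isomorphic, also after shifts in the derived case. Put $\sigma=\sum_lc_{B^l}(\rho)\rho_{B^l}$. We claim that
$$\sigma(F)\le\rho(F)\qquad\text{for all }F\in\mathcal A. \tag{10}$$

We use induction on the integer $\sum_l\rho_{B^l}(F)$. If it is zero, then $\sigma(F)=0$. Otherwise $F(B)\ne0$, where $B$ is one of the $B^l$ or a shift of one. By Yoneda's lemma there is a non-zero map $(B,-)\to F$.

Let $F'$ be its image. The kernel of the map lies in the maximal subfunctor of $(B,-)$, so there is an exact sequence
$$0\to F''\to F'\to S_B\to0$$
in $\mathcal A$. We have $\sigma(S_B)=\rho(S_B)$ by the definition of $c_B$. The induction hypothesis applies to $F''$ and to $F/F'$. Adding the three contributions gives (10).

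By (10), the non-negative series $\sum_Bc_B(\rho)\rho_B(F)$ converges, and its sum is at most $\rho(F)$. So $\rho_0$ is a non-negative additive function on $\mathcal A$, shift invariant in the derived case. It is therefore a rank function. It vanishes on each $S_B$ by construction.

(b) Choose a vertex $x$ of the band at which both arrows point inward. For modules, such a vertex exists because $I$ contains all long paths, so the band is not a directed cycle. For complexes, take a vertex of maximal degree.

Write $g=f^n=\sum_{j=0}^hg_jT^j$, where $h=\deg g$. Cut the band open at $x$ and join $h$ copies end to end. This gives a string containing copies $x_0,\dots,x_h$ of $x$. Let $W_n$ be its string object.

No arrow leaves any $x_j$. So the combination $\sum_jg_jx_j$ defines a subobject $E\subset W_n$. In the module case $E$ is a simple module. In the derived case it is a shifted indecomposable projective module, and the inclusion splits in each degree. In both cases $\rho(E)\le\rho(\Lambda)$.

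In $W_n/E$, identify the multiplicity space at $x$ with $k[T]/(g)$ by sending $x_j$ to $T^j$. The two arrows into $x$ send the basis vectors in the $j$-th copy of the band to $T^j$ and $T^{j+1}$, for $0\le j<h$. Both maps are isomorphisms, since $g(0)\ne0$. For the appropriate direction of numbering, the monodromy is multiplication by $T$. Hence $W_n/E\cong B_n$, and (1) gives
$$|\rho(B_n)-\rho(W_n)|\le\rho(\Lambda). \tag{11}$$

Now put $s_n=\rho(B_n)-\rho(B_{n-1})$. Then $s_n-s_{n+1}=\Delta_n(\rho)\ge0$. Since $\rho(B_n)\ge0$ for all $n$, the numbers $s_n$ decrease to a limit $L\ge0$. Thus
$$s_n=L+\sum_{m\ge n}\Delta_m(\rho).$$
Summing gives $\rho(B_n)=nL+\sum_m\min(n,m)\Delta_m(\rho)$. Finally, $L=\lim\rho(B_m)/m=\lim\rho(W_m)/m$ by (11). This is (5). The last assertion follows from (F1). $\square$

### 7.2. Some questions

The arguments above depend on the classification by strings and bands. They leave two problems open.

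Question 1. Does part (a) of the corollary hold for the module category of every tame algebra?

Question 2. Are the rank functions on the Fukaya category of a closed surface also given by geodesic currents together with weighted closed curve objects? There are no arcs in that case, so (9) is not available.

## References

[ALP] Arnesen, K., Laking, R., Pauksztello, D.: Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra. J. Algebra 467 (2016), 1–46.

[Au] Auslander, M.: Representation theory of finite dimensional algebras. Contemp. Math. 13 (1982), 27–39.

[Bb] Bobiński, G.: The almost split triangles for perfect complexes over gentle algebras. J. Pure Appl. Algebra 215 (2011), 642–654.

[BM] Bekkert, V., Merklen, H.: Indecomposables in derived categories of gentle algebras. Algebr. Represent. Theory 6 (2003), 285–302.

[Bo] Bonahon, F.: The geometry of Teichmüller space via geodesic currents. Invent. Math. 92 (1988), 139–162.

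[BR] Butler, M. C. R., Ringel, C. M.: Auslander–Reiten sequences with few middle terms and applications to string algebras. Comm. Algebra 15 (1987), 145–179.

[Bz] Bongartz, K.: A generalization of a theorem of M. Auslander. Bull. London Math. Soc. 21 (1989), 255–256.

[CB] Crawley-Boevey, W.: Modules of finite length over their endomorphism rings. London Math. Soc. Lecture Note Ser. 168 (1992), 127–184.

[CF] Chepoi, V., Fichet, B.: A note on circular decomposable metrics. Geom. Dedicata 69 (1998), 237–240.

[CGMZ] Conde, T., Gorsky, M., Marks, F., Zvonareva, A.: A functorial approach to rank functions on triangulated categories. J. Reine Angew. Math. 811 (2024), 135–181.

[CL] Chuang, J., Lazarev, A.: Rank functions on triangulated categories. J. Reine Angew. Math. 781 (2021), 127–164.

[CPS] Çanakçı, İ., Pauksztello, D., Schroll, S.: Mapping cones in the bounded derived category of a gentle algebra. J. Algebra 530 (2019), 163–194.

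[El] Elek, G.: Infinite dimensional representations of finite dimensional algebras and amenability. Math. Ann. 369 (2017), 397–439.

[GP] Gelfand, I. M., Ponomarev, V. A.: Indecomposable representations of the Lorentz group. Russian Math. Surveys 23 (1968), no. 2, 1–58.

[HKK] Haiden, F., Katzarkov, L., Kontsevich, M.: Flat surfaces and stability structures. Publ. Math. IHÉS 126 (2017), 247–318.

[JL] Jaikin-Zapirain, A., López-Álvarez, D.: On the space of Sylvester matrix rank functions. Preprint, 2020.

[LP] Lekili, Y., Polishchuk, A.: Derived equivalences of gentle algebras via Fukaya categories. Math. Ann. 376 (2020), 187–225.

[Ma] Malcolmson, P.: Determining homomorphisms to skew fields. J. Algebra 64 (1980), 399–413.

[MT] Martínez-Granado, D., Thurston, D. P.: Lengths as intersections on surfaces. arXiv:2605.04031.

[OPS] Opper, S., Plamondon, P.-G., Schroll, S.: A geometric model for the derived category of gentle algebras. arXiv:1801.09659.

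[Ri] Ringel, C. M.: The indecomposable representations of the dihedral 2-groups. Math. Ann. 214 (1975), 19–34.

[Sc] Schofield, A. H.: Representations of rings over skew fields. London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

[WW] Wald, B., Waschbüsch, J.: Tame biserial algebras. J. Algebra 95 (1985), 480–500.
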